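\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\1{\mathbf{1}}\def\F{\mathcal{F}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Strict stationarity of long memory LARCH processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the LARCH$(\infty)$ equation with symmetric noise and memory parameter $d\in(0,1/2)$ to have a strictly stationary solution. No moment is assumed on the solution. When $\sum a_j^2\neq1$, a solution exists if and only if the moment Lyapunov exponent of order $1/(1-d)$ vanishes. The case $\sum a_j^2=1$ is also settled. The solution is unique and has finite moments of all orders below $1/(1-d)$. For $d<1/4$, the stationarity region is strictly larger than the classical second order region. For power-law coefficients with $d$ close to $1/2$, and noise of moderate kurtosis, the two regions coincide: unlike GARCH models, these models have no stationary solution with infinite variance.
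\end{abstract}

\section{Introduction}
The linear ARCH model of Robinson (1991) is the equation
\begin{equation}\label{larch}
X_t=\xi_t\,\sigma_t,\qquad \sigma_t=a_0+\sum_{j=1}^\infty a_j\,X_{t-j},\qquad t\in\Z,
\end{equation}
where $(\xi_t)$ is an i.i.d.\ noise with mean $0$ and variance $1$. When $a_j$ decreases like $j^{d-1}$ with $0<d<1/2$, it produces leverage and long memory in volatility (Giraitis {\it et al.}, 2000, 2004). This paper determines when such an equation defines a strictly stationary process.

Giraitis {\it et al.} (2000) proved that a stationary solution with finite variance exists if and only if $\sum_{j\ge1}a_j^2<1$. The estimation theory of Beran and Sch\"utzner (2009) and of Bardet (2021) is developed inside this region. Data can lead outside it: for the CAC40 index, Bardet (2021) obtains $\widehat d\simeq0.488$ and $\sum\widehat a_j^{\,2}>1$, and has to discard the fitted model.

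For GARCH models, failure of the second order condition would not be a reason to do so. Strict stationarity is decided there by the sign of a Lyapunov exponent, and it holds on a larger region (D.~B.~Nelson, 1990; Bougerol and Picard, 1992). For ARCH$(\infty)$ models, see Kazakevi\v cius and Leipus (2002) and Douc {\it et al.} (2008). For the long memory LARCH model, the closest result we know is the sufficient condition of Doukhan {\it et al.} (2016), namely $2\,\E|\xi_0|^p\sum|a_j|^p<1$ for some $p\in(1,2)$. We know of no earlier necessary condition.

We prove three results.
\begin{enumerate}
\item Stationarity is characterized by the growth of the moment of order $1/(1-d)$ of the impulse response (Theorem \ref{T1}). The almost sure growth rate, which is decisive for GARCH models, does not decide the question here (Proposition \ref{Pex}).
\item When the coefficients are multiplied by a constant, only two pictures are possible (Theorem \ref{T2}). Either $\sum a_j^2<1$ is necessary for strict stationarity, or stationarity persists up to and including a larger threshold, at which the moment index equals $1/(1-d)$.
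\item Both pictures occur (Theorem \ref{T3}). The second always holds when $d<1/4$. The first holds under an explicit condition of strong memory, which covers the CAC40 fit for noises of moderate kurtosis.
\end{enumerate}

Several ideas come from the theory of directed polymers and pinning models, whose partition functions have expansions similar to the Volterra series of \eqref{larch}. Junk and Lacoin (2024, 2025) showed that, beyond the $\mathbb L^2$ threshold, large values of a polymer partition function are localized and can be multiplied along first passage times. They deduced weak disorder at the critical point. Lemmas \ref{Lsuper} and \ref{Lloc} follow this strategy. The search for rare stretches in Lemma \ref{Lnec} is in the spirit of Giacomin and Toninelli (2006). Finite-size criteria combined with a change of measure go back to Derrida {\it et al.} (2009); see also Birkner and Sun (2010). Grouping moment diagrams by pairs is borrowed from Caravenna {\it et al.} (2019) and Gu {\it et al.} (2021). Those works concern positive partition functions. The LARCH volatility changes sign, so their results do not apply, and all the arguments are given in full.

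Section \ref{S2} contains the assumptions and the definition of the Lyapunov exponent. The results are stated in Section \ref{S3} and applied to examples in Section \ref{S4}. Section \ref{S5} contains the proofs.

\section{LARCH$(\infty)$ processes with long memory}\label{S2}
We write $|\cdot|$ for the Euclidean norm. We write $u_N\asymp v_N$ when the ratio stays between two positive constants. Two assumptions are used throughout.

\medskip\noindent{\bf Assumption A:} $(\xi_t)_{t\in\Z}$ is i.i.d., with a symmetric continuous distribution and $\E\xi_0^2=1$.

\medskip\noindent{\bf Assumption LM$(d)$:} $a_0\ne0$ and $a_j=c\,b_j$ for $j\ge1$, where $c>0$, $\sum_{j\ge1}b_j^2=1$, and the sequence $(|b_j|)$ is regularly varying with index $d-1$, for some $d\in(0,1/2)$.

\medskip
We call $(b_j)$ the \emph{shape} and $c$ the \emph{amplitude}. Thus $c^2=\sum_{j\ge1}a_j^2$, and the second order condition reads $c<1$. The signs of the $b_j$ are arbitrary. Set
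\[
\beta=1-d,\qquad \alpha=1-2d,\qquad \kappa=\frac1{1-d}\in(1,2),\qquad \mu_4=\E\xi_0^4\le\infty .
\]

\begin{remark}
This is the long memory class of Bardet (2021). That paper normalizes the noise by $\E|\xi_0|=1$. To pass to our convention, multiply its coefficients by $(\E\xi_0^2)^{1/2}\ge1$. Its parameter set $\Theta(2)$ then corresponds to $c<1$.
\end{remark}

A \emph{stationary solution} of \eqref{larch} is a process $(X_t)$, possibly defined on an enlarged probability space, with the following properties:
\begin{itemize}
\item $(X_t,\xi_t)_{t\in\Z}$ is strictly stationary;
\item each $\xi_t$ is independent of $\F_{t-1}=\sigma(X_s,\xi_s:\ s<t)$;
\item the series in \eqref{larch} converges and \eqref{larch} holds, almost surely.
\end{itemize}

The \emph{impulse response} $(Y_n)$ and its cumulative sum $(M_n)$ are defined by
\begin{equation}\label{Y}
Y_0=1,\qquad Y_n=\xi_nH_n,\quad H_n=\sum_{s=0}^{n-1}a_{n-s}Y_s\quad(n\ge1),\qquad M_n=\sum_{t=0}^nY_t .
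\end{equation}
If the equation is started from zero values $n$ steps before time $t$, the volatility at time $t$ is the partial Volterra sum
\begin{equation}\label{volt}
\sigma_t^{(n)}=a_0\Big(1+\sum_{k\ge1}\ \sum_{t-n\le s_k<\dots<s_1<t}a_{t-s_1}a_{s_1-s_2}\cdots a_{s_{k-1}-s_k}\,\xi_{s_1}\cdots\xi_{s_k}\Big).
\end{equation}
Reversing time shows that $(\sigma_t^{(n)})_{n\ge0}$ has the law of the martingale $(a_0M_n)_{n\ge0}$.

For $p\in[1,2]$, the \emph{moment Lyapunov exponent} is
\begin{equation}\label{gamma}
\gamma(p)=\lim_{n\to\infty}\frac1n\log\E|Y_n|^p=\sup_{n\ge1}\frac1n\log\E|Y_n|^p .
\end{equation}
The limit exists and equals the supremum by Lemma \ref{Lsuper} and Fekete's lemma. Jensen's inequality gives $\E|Y_n|^p\ge|a_n|^p\,\E|\xi_0|^p$, so $\gamma(p)\ge0$.

\section{The stationarity region}\label{S3}
\subsection{A necessary and sufficient condition}
\begin{theo}\label{T1}
Under Assumptions A and LM$(d)$, the following are equivalent:
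\begin{enumerate}
\item[(i)] equation \eqref{larch} has a stationary solution;
\item[(ii)] $\sup_n\E|M_n|^p<\infty$ for some $p\in(1,2]$;
\item[(iii)] $\sup_n\E|M_n|^p<\infty$ for every $p\in(1,\kappa)$.
\end{enumerate}
If $c\neq1$, they are also equivalent to
\begin{enumerate}
\item[(iv)] $\gamma(\kappa)=0$, that is, $\E|Y_n|^{1/(1-d)}\le1$ for every $n\ge1$.
\end{enumerate}
If $c=1$, then (i)--(iii) hold if and only if (iv) holds for the same shape and some amplitude larger than $1$.

When a solution exists, it is unique and ergodic. It is given by $X_t=\xi_t\lim_n\sigma_t^{(n)}$ a.s., and $\E|X_0|^p<\infty$ for every $p\in(0,\kappa)$.
\end{theo}

\begin{remark}
In particular, every stationary solution is integrable and is a martingale difference sequence. Note also that (iv) involves only finite-dimensional integrals. A single $n$ with $\E|Y_n|^\kappa>1$ rules out stationarity.
\end{remark}

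\subsection{Comparison with the second order condition}
Fix the noise and the shape, and let the amplitude vary. Define
\[
c^*=\sup\big\{c>0:\ \E|Y_n|^\kappa\le1\text{ for every }n\ge1\big\}.
\]

\begin{theo}\label{T2}
Under Assumptions A and LM$(d)$, we have $1\le c^*<\infty$, and one of the following two cases holds.
\begin{enumerate}
\item[\rm(I)] $c^*=1$. A stationary solution exists if and only if $c<1$, and it has finite variance.
\item[\rm(II)] $c^*>1$. A stationary solution exists if and only if $c\le c^*$. Its variance is infinite for $1\le c\le c^*$. At $c=c^*$, the moment $\E|X_0|^p$ is finite for $0<p<\kappa$ and infinite for $p>\kappa$.
\end{enumerate}
\end{theo}

The strength of the memory separates the two cases. Put
\[
\overline b=\sup_{j\ge1}j^{1-d}|b_j|,\qquad \underline b=\inf_{j\ge1}j^{1-d}|b_j|,\qquad \rho=(1-2d)\,\big(\overline b/\underline b\big)^2\in(0,\infty].
\]

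\begin{theo}\label{T3}
Suppose that Assumptions A and LM$(d)$ hold.
\begin{enumerate}
\item[(a)] If $d<1/4$, then case {\rm(II)} holds.
\item[(b)] If $\rho\le1/40$ and $\rho\,\mu_4\le1/6$, then case {\rm(I)} holds.
\end{enumerate}
\end{theo}

Two further bounds hold for every $d$. The second is modelled on the condition of Douc {\it et al.} (2008) for ARCH$(\infty)$ processes. It shows that some restriction on the noise is needed in Theorem \ref{T3}(b).

\begin{cor}\label{C1}
Suppose that Assumptions A and LM$(d)$ hold.
\begin{enumerate}
\item[(a)] If the noise is Gaussian, a stationary solution can exist only if $\sum_{j\ge1}a_j^2\le(1-d)/d$.
\item[(b)] If $\E[\xi_0^2\log\xi_0^2]>-\sum_jb_j^2\log b_j^2$, then case {\rm(II)} holds.
\end{enumerate}
\end{cor}

\begin{remark}
Theorems \ref{T1} and \ref{T2} cover all $d\in(0,1/2)$. The constants in Theorem \ref{T3}(b) are not optimal, and we do not determine which case holds for every intermediate $d$. Asymmetric noise and the range $d\le0$ are not treated.
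\end{remark}

\section{Examples and application}\label{S4}
\subsection{Two families of coefficients}
For pure power laws we have $\rho=1-2d$, and Theorem \ref{T3} gives the following.

\begin{cor}[{\bf The model of Beran and Sch\"utzner, 2009}]\label{C2}
Let $a_0\ne0$ and $a_j=c_1\,j^{d-1}$ for $j\ge1$, with $c_1\neq0$. Let the noise be Gaussian or standardized Student $t(6)$, so that $\mu_4=3$ or $6$. If $0.4875\le d<0.5$, a stationary solution exists if and only if $c_1^2\,\zeta(2-2d)<1$. If $0<d<1/4$, one also exists for some $c_1$ with $c_1^2\,\zeta(2-2d)>1$.
\end{cor}

The next example shows why a moment exponent is needed in Theorem \ref{T1}.

\begin{prop}\label{Pex}
Let $a_0\neq0$, let $\xi_0$ be uniform on $[-\sqrt3,\sqrt3]$, and let $a_j=\psi_j/\sqrt3$ for $j\geq 1$, where $(1-z)^{-d}=\sum_{j\ge0}\psi_jz^j$. For $d$ close enough to $1/2$, the Volterra sums \eqref{volt} converge a.s.\ and $Y_n\to0$ a.s., but \eqref{larch} has no stationary solution.
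\end{prop}

\subsection{The CAC40 fit}
Bardet (2021) fits the power-law model to twenty years of CAC40 returns. The estimates reported there are $\widehat d\simeq0.488$ and $\sum\widehat a_j^{\,2}\simeq1.068$, under the normalization $\E|\xi_0|=1$. At these values, $c^2\ge1.068$ and $\rho=0.024$. By Theorem \ref{T3}(b), the fitted equation has no stationary solution, even with infinite variance, for any symmetric continuous noise with kurtosis at most $6.9$. This statement concerns the point estimate and ignores its sampling error.

More generally, the restriction to $\Theta(2)$ in the estimation literature excludes no stationary process in case (I). In case (II) it excludes a nontrivial interval of amplitudes.

\section{Proofs}\label{S5}
The letter $C$ denotes constants that do not depend on the time horizons $n$ and $N$.

Fix a positive nonincreasing sequence $e_j\sim|b_j|$. By the theorems of Karamata and Potter (Bingham {\it et al.}, 1987, Section 1.5), for every $\beta'<\beta$ and all $N,i\ge1$,
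\begin{equation}\label{RV}
\sum_{j>N}b_j^2\asymp Ne_N^2,\qquad \sum_{k=0}^{2N}\sum_{j>k}b_j^2\le CN^2e_N^2,\qquad e_{iN}\le C\,i^{-\beta'}e_N .
\end{equation}

For $I=\{s_0<\dots<s_k\}$, put $w(I)=\prod_{i=1}^ka_{s_i-s_{i-1}}$. For $s\le t$, define
\[
G_{t,s}=\sum_{I:\ \min I=s,\ \max I=t}w(I)\prod_{r\in I}\xi_r,\qquad Z_N=\sum_{1\le s\le t\le N}G_{t,s},\qquad T_N=\sum_{1\le s\le t\le N}G_{t,s}^2 .
\]
The variable $G_{t,s}$ is $\xi_s$ times a function of $\xi_{s+1},\dots,\xi_t$, and $G_{n,0}=\xi_0Y_n$. By time reversal, $(G_{n,n-k})_{k\ge0}$ has the law of $(G_{k,0})_{k\ge0}$. For any input $(y_t)_{t\ge1}$, induction gives
\begin{equation}\label{green}
x_t=\xi_t\Big(y_t+\sum_{1\le s<t}a_{t-s}x_s\Big)\ \text{ for all }t\ge1\quad\Longleftrightarrow\quad x_t=\sum_{s=1}^tG_{t,s}\,y_s\ \text{ for all }t\ge1 .
\end{equation}

The $G_{t,s}$ are orthogonal, and $\E G_{t,s}^2=u(t-s)$, where $u(0)=1$ and $u(n)=\sum_{j=1}^na_j^2\,u(n-j)$. Also $\E Y_n^2=u(n)$ and $\E M_n^2=U(n):=\sum_{k\le n}u(k)$. This last quantity is bounded if and only if $c<1$.

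When $c=1$, $u$ is the renewal sequence of the law $(b_j^2)$. Decomposing at the last renewal in $[0,n]$ gives
\begin{equation}\label{Uup}
U(n)\le\Big(\sum_{j>n}b_j^2\Big)^{-1}.
\end{equation}
Truncate the gaps at $n+1$ and use Markov's inequality with \eqref{RV}. The $k$th renewal then exceeds $n$ with probability at most $Ckne_n^2$, which gives a matching lower bound for $U(n)$. Hence, when $c=1$,
\begin{equation}\label{U}
U(N)\asymp\frac1{Ne_N^2},\qquad \E Z_N^2=\E T_N\asymp e_N^{-2}.
\end{equation}

We use three martingale inequalities. Let $D_1,\dots,D_m$ be adapted random vectors. Put $S^2=\sum|D_i|^2$ and $D^*=\max_k|D_1+\dots+D_k|$.
\begin{itemize}
\item[(B)] (Burkholder, 1988.) If the $D_i$ are martingale differences and $1<p\le2$, then
\[
C_p^{-1}\,\E S^p\le\E\Big|\sum D_i\Big|^p\le C_p\,\E S^p\le C_p\sum\E|D_i|^p .
\]
The constant does not depend on the dimension.
\item[(L)] (Lenglart, 1977.) Suppose $D_i=h_i\eta_i$, where $h_i$ is real and predictable, and the $\eta_i$ are i.i.d., centered, square integrable and independent of the past. Then $\E|\sum D_i|^r\le C\,\E(\sum h_i^2)^{r/2}$ for $0<r<2$.
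\item[(S)] If each $D_i$ is symmetric given the past, then for all $\varepsilon,\eta>0$,
\[
\P(D^*>\varepsilon)\le\P(S>\eta)+\eta^2/\varepsilon^2,\qquad \P(S>\eta)\le\P(D^*>\varepsilon)+9\varepsilon^2/\eta^2 .
\]
\end{itemize}
The first bound in (S) is Doob's inequality for the differences $D_i\1\{\sum_{k\le i}|D_k|^2\le\eta^2\}$. For the second, stop the martingale with differences $D_i\1\{|D_i|\le2\varepsilon\}$ when its norm first exceeds $\varepsilon$. The stopped martingale is bounded by $3\varepsilon$, and its differences are the $D_i$ on $\{D^*\le\varepsilon\}$. Now apply Markov's inequality to its sum of squares.

\begin{lem}\label{Lsuper}
Let $p\in[1,2]$ and $g_n=\E|Y_n|^p$.
\begin{enumerate}
\item $g_{m+n}\ge g_mg_n$ for all $m,n$.
\item If $g_n\le1$ for all $n$, then $\P(\sup_n|Y_n|>x)\le x^{-p}$ for all $x\ge1$.
\item For a fixed shape, $g_n$ and $\E|M_n|^p$ are continuous and nondecreasing in $c$.
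\end{enumerate}
\end{lem}
\begin{proof}
For $1\le m\le n$, separate the monomials of $Y_n$ that contain $\xi_m$. This gives $Y_n=Y_mY'_{n-m}+R$, where $Y'$ is the impulse response built from $\xi_{m+1},\xi_{m+2},\dots$, and $R$ does not involve $\xi_m$. Changing the sign of $\xi_m$ changes only the sign of $Y_m$. By convexity, $|R+v|^p+|R-v|^p\ge2|v|^p$. So for every event $E$ determined by $\xi_1,\dots,\xi_{m-1},|\xi_m|$,
\begin{equation}\label{flip}
\E\big[|Y_n|^p\1_E\big]\ge\E\big[|Y_m|^p\1_E\big]\,g_{n-m}.
\end{equation}
Taking the whole space for $E$ proves point 1.

For point 2, let $\tau=\inf\{m\ge1:|Y_m|>x\}$ and $f_m=\E[|Y_m|^p\1_{\tau=m}]$. By \eqref{flip}, $g_n\ge\sum_{m=1}^nf_mg_{n-m}$ for $n\ge1$. Multiply by $z^n$, where $0<z<1$, and sum over $n$. Since $1\le\sum_{n\ge0}g_nz^n<\infty$, we obtain $\sum f_mz^m\le1$. Letting $z\uparrow1$ gives $x^p\,\P(\tau<\infty)\le\sum f_m\le1$.

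For point 3, let $c'<c$. Let $(\epsilon_t)$ be i.i.d.\ signs with mean $c'/c$, independent of the noise. Then $(\epsilon_t\xi_t)$ has the law of $(\xi_t)$. A monomial of degree $k$ in $Y_n$ or $M_n$ carries the factor $c^k$. Hence the variable with amplitude $c'$ is the conditional expectation, given $(\xi_t)$, of the variable with amplitude $c$ and noise $(\epsilon_t\xi_t)$. Jensen's inequality gives monotonicity. Continuity holds because these variables are polynomials in $c$ with square integrable coefficients.
\end{proof}

The next lemma is the main step for sufficiency. When $c>1$, it bounds the sum of the $H_t^2$ in terms of the largest single term.

\begin{lem}\label{Lloc}
If $c>1$ and $\E|Y_n|^\kappa\le1$ for all $n$, then $\sup_n\E|M_n|^p<\infty$ for all $p\in(1,\kappa)$.
\end{lem}
\begin{proof}
Let $Y^*=\max(\sup_t|Y_t|,\sup_t|H_t|)$. The first time at which $|H_t|>x$ is predictable, so
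\[
\P\big(\sup_t|H_t|>x\big)\,\P\big(|\xi_0|>1/2\big)\le\P\big(\sup_t|Y_t|>x/2\big).
\]
Since $\P(|\xi_0|>1/2)>0$, Lemma \ref{Lsuper} gives $\E(Y^*)^p<\infty$.

Because $c>1$, we can choose $J$ and $K$ such that $\lambda=\sum_{j=1}^Ja_j^2$ and $m=\E\min(\xi_0^2,K)$ satisfy $\lambda m>1$. Define the forecasts $F_t(k)=\sum_{s=0}^ta_{t+k-s}Y_s$ for $k\ge1$. They satisfy
\[
F_{t-1}(1)=H_t,\qquad F_t(k)=F_{t-1}(k+1)+a_kY_t,\qquad F_t(k)=H_{t+k}-\sum_{t<s<t+k}a_{t+k-s}Y_s .
\]
The last identity shows that $|F_t(k)|\le CY^*$ for $k\le J+1$.

Put $W_t=\sum_{k=1}^JF_t(k)^2$ and $\Gamma_t=\sum_{k=1}^Ja_kF_{t-1}(k+1)$. The first two identities give
\[
W_t\ge W_{t-1}-H_t^2+\lambda H_t^2\min(\xi_t^2,K)+2\xi_tH_t\Gamma_t .
\]
Sum this over $t=1,\dots,n$ and set $V_n=\sum_{t=1}^nH_t^2$. We obtain
\[
(\lambda m-1)V_n\le W_n-\lambda\sum_{t=1}^nH_t^2\big(\min(\xi_t^2,K)-m\big)-2\sum_{t=1}^n\xi_tH_t\Gamma_t .
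\]
Here $W_n\le C(Y^*)^2$. The two sums have the form required in (L), and for each of them $\sum h_t^2\le C(Y^*)^2V_n$. By (L) with $r=p/2$ and the Cauchy--Schwarz inequality,
\[
\E V_n^{p/2}\le C\,\E(Y^*)^p+C\big(\E(Y^*)^p\big)^{1/2}\big(\E V_n^{p/2}\big)^{1/2}.
\]
Since $\E V_n<\infty$, it follows that $\sup_n\E V_n^{p/2}<\infty$. Finally, apply (L) with $r=p$ to $M_n-1=\sum_{t=1}^n\xi_tH_t$.
\end{proof}

We now consider an arbitrary stationary solution $(X_t)$. For $s,t\ge1$, put
\[
y_s=a_0+\sum_{r\le0}a_{s-r}X_r,\qquad v_s=\sum_{r\le0}a_{s-r}^2X_r^2,\qquad \widetilde X_t=a_0\sum_{s=1}^tG_{t,s}.
\]
Thus $\widetilde X$ is the process started from zero values. By \eqref{green},
\begin{equation}\label{diff}
X_t-\widetilde X_t=\sum_{s=1}^tG_{t,s}\,(y_s-a_0).
\end{equation}

\begin{lem}\label{Lpast}
Every stationary solution has the following properties.
\begin{enumerate}
\item $e_N^2\sum_{t=1}^NX_t^2\to0$ in probability. Almost surely, all the $v_s$ are finite and $v_s\to0$.
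\item Let $(\theta_{n,s})_{1\le s\le n}$ be independent of $\F_0$. If $\sum_s\theta_{n,s}^2v_s\to0$ in probability, then $\sum_s\theta_{n,s}^2(y_s-a_0)^2\to0$ in probability.
\end{enumerate}
\end{lem}
\begin{proof}
Taken in increasing order of $r$, the terms $a_{-r}X_r$ with $-J'\le r\le-J$ are conditionally symmetric. Their partial sums are differences of tails of an a.s.\ convergent series. So their maximum tends to $0$ a.s.\ as $J\to\infty$, uniformly in $J'$. The second bound in (S) then gives $\P(\sum_{j\ge J}a_j^2X_{-j}^2>1)\to0$.

Therefore $\sum_je_j^2X_{-j}^2<\infty$ a.s. As $(e_j)$ is nonincreasing, dominated convergence gives $e_N^2\sum_{j=1}^NX_{-j}^2\to0$ a.s., and the assertions on $v_s$. Point 1 follows by stationarity.

For point 2, condition on the weights. The vector $(\theta_{n,s}(y_s-a_0))_{s\le n}$ is the a.s.\ limit, as $J\to\infty$, of the conditionally symmetric sums $\sum_{r=-J}^0X_r\,(\theta_{n,s}a_{s-r})_{s\le n}$. For these sums, $S^2\le\sum_s\theta_{n,s}^2v_s$. Apply the first bound in (S).
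\end{proof}

\begin{lem}\label{Lex}
Suppose that $\sup_n\E|M_n|^p<\infty$ for some $p\in(1,2]$. Then $X_t=\xi_t\lim_n\sigma_t^{(n)}$ is the unique stationary solution. It is ergodic, and for every $q\in[1,2]$,
\begin{equation}\label{mom}
\E|X_0|^q=|a_0|^q\,\E|\xi_0|^q\,\sup_n\E|M_n|^q .
\end{equation}
\end{lem}
\begin{proof}
The martingale $(\sigma_t^{(n)})_n$ converges a.s.\ and in $\mathbb L^p$ to a variable $\sigma_t$ with mean $a_0$, and it is closed by its limit. This gives \eqref{mom}. The process $(\sigma_t)$ is a stationary function of the past noise, so it is ergodic.

Let $\mathcal G_s=\sigma(\xi_r:r\le s)$. The process started from zero values at time $-m$ solves the finite recursion. So for $-m\le s<t$,
\[
\sigma_t^{(t+m)}-\E\big[\sigma_t^{(t+m)}\,\big|\,\mathcal G_s\big]=\sum_{s<r<t}a_{t-r}\,\xi_r\,\sigma_r^{(r+m)}.
\]
Letting $m\to\infty$ in $\mathbb L^1$ gives $\sigma_t-\E[\sigma_t|\mathcal G_s]=\sum_{s<r<t}a_{t-r}X_r$. As $s\to-\infty$, the reverse martingale theorem and the zero-one law give $\E[\sigma_t|\mathcal G_s]\to a_0$ a.s. Hence the series in \eqref{larch} converges a.s., and \eqref{larch} holds.

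Now let $(X_t)$ be any stationary solution. By (B), $\sum_kG_{k,0}^2<\infty$ a.s. The variable $\sum_{s=1}^nG_{n,s}^2v_s$ has the law of $\sum_{k=0}^{n-1}\widehat G_{k,0}^2\,v_{n-k}$, where $\widehat G$ is an independent copy of $G$. This sum tends to $0$ a.s., by Lemma \ref{Lpast} and dominated convergence.

Point 2 of Lemma \ref{Lpast} then gives $\sum_sG_{n,s}^2(y_s-a_0)^2\to0$ in probability. Given $\F_0$, and in decreasing order of $s$, the terms of \eqref{diff} are conditionally symmetric. So (S) gives $X_n-\widetilde X_n\to0$ in probability. By stationarity, $X_0-\xi_0\sigma_0^{(n-1)}\to0$ in probability, which proves uniqueness.
\end{proof}

\begin{lem}\label{Lnec}
If a stationary solution exists, then $\E|Y_n|^\kappa\le1$ for all $n$.
\end{lem}
\begin{proof}
Fix $p\in(1,\kappa)$ and $\beta'\in(\beta,1/p)$. We cannot have $\sigma_0=0$ a.s., since this would give $X\equiv0$ and then $\sigma_0=a_0\neq0$. Choose $\delta>0$ such that $q=\P(|\sigma_0|>\delta)>0$. By Lemma \ref{Lpast}, there is $L_0$ such that
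\begin{equation}\label{max}
\P\Big(\max_{0\le t<L}|X_t|>L^{\beta'}\Big)\le q/4\qquad\text{for all }L\ge L_0 .
\end{equation}

Let $n\ge L_0$, $K\ge1$ and $L=K(n+1)$. Put $\pi=\frac12\P(|G_{n,0}|>L^{\beta'}/\delta)$. Formula \eqref{green}, started at time $s$, gives $X_{s+n}=\sigma_sG_{s+n,s}+R$, where $R$ depends only on $\F_{s-1}$ and $\xi_{s+1},\dots,\xi_{s+n}$. For at least one of the two signs of $\xi_s$, we have $|X_{s+n}|\ge|\sigma_sG_{s+n,s}|$. Hence
\begin{equation}\label{trial}
\P\big(|X_{s+n}|>L^{\beta'}\,\big|\,\F_{s-1}\big)\ge\pi\,\1\{|\sigma_s|>\delta\}.
\end{equation}

Consider the times $s_k=k(n+1)$ for $0\le k<K$. Let $\nu$ be the number of $k$ with $|\sigma_{s_k}|>\delta$, and let $E=\{\max_{0\le t<L}|X_t|\le L^{\beta'}\}$. Successive conditioning with \eqref{trial} gives $\E[(1-\pi)^{-\nu}\1_E]\le1$. Since $\E\nu=qK$ and $\nu\le K$, we have $\P(\nu\ge qK/2)\ge q/2$. With \eqref{max}, this gives
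\[
q/4\le\P\big(E\cap\{\nu\ge qK/2\}\big)\le e^{-\pi qK/2}.
\]
Therefore, for all $n\ge L_0$ and $K\ge1$,
\[
\P\big(|G_{n,0}|>\delta^{-1}(n+1)^{\beta'}K^{\beta'}\big)\le C/K .
\]
As $\beta'p<1$, it follows that $\E|Y_n|^p\le C(n+1)^{\beta'p}$.

By Lemma \ref{Lsuper}, $(\E|Y_m|^p)^k\le\E|Y_{km}|^p$ for all $m$ and $k$. The right side grows at most polynomially in $k$, so $\E|Y_m|^p\le1$ for all $m$. Finally let $p\uparrow\kappa$.
\end{proof}

The boundary cases rest on the following finite-size criterion.

\begin{lem}\label{Lfs}
Let $p\in(\kappa,2)$. Suppose that $e_N^p\,\E T_N^{p/2}\to0$ at some amplitude $c_0$. Then $\sup_n\E|M_n|^p<\infty$ for all amplitudes in a neighbourhood of $c_0$.
\end{lem}
\begin{proof}
Constants below are uniform in $c\le c_0+1$. Fix $N$ and set $\varepsilon_N=e_N^p\,\E T_{4N}^{p/2}$. For a deterministic input $y$ supported in $\{1,\dots,N\}$, let $(x_t)$ be given by \eqref{green}. Define
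\[
\Phi_n=\sup\Big\{\E\Big|\sum_{t=1}^mx_t\Big|^p:\ |y|=1,\ m\le n\Big\}<\infty .
\]
We shall prove that $\Phi_n\le C_N+C\varepsilon_N\Phi_n$, where $C_N$ does not depend on $n$. Fix $y$ with $|y|=1$, and fix $m\le n$.

\smallskip\noindent{\bf 1. The response up to time $2N$.} Let $Q=\sum_{t\le2N}x_t^2$ and $r_s=\sum_{t=s}^{s+2N}G_{t,s}^2$. In decreasing order of $s$, the vectors $y_s\,(G_{t,s}\1_{t\ge s})_{t\le2N}$ are martingale differences. So (B) gives $\E Q^{p/2}\le C\,\E(\sum_sy_s^2r_s)^{p/2}$.

The sequence $(r_s)$ is stationary, and $z\mapsto z^{p/2}$ is concave. Averaging over the shifts $r_{s+j}$, $0\le j<N$, therefore gives
\begin{equation}\label{Q}
\E Q^{p/2}\le C\,\E\Big(\frac1N\sum_{s=1}^{2N}r_s\Big)^{p/2}\le CN^{-p/2}\,\E T_{4N}^{p/2}.
\end{equation}

\noindent{\bf 2. The input passed on to the future.} For $L\in\{N,\dots,2N-1\}$ and $k>L$, put $y'_k=\sum_{t\le L}a_{k-t}x_t$. For $i\ge0$, let $y^{(i)}$ be the restriction of $y'$ to $B_i=(L+iN,L+(i+1)N]$. The $x_t$ are martingale differences, so (B) gives
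\[
\E|y^{(i)}|^p\le C\,\E\Big(\sum_{t\le L}x_t^2\sum_{k\in B_i}a_{k-t}^2\Big)^{p/2}.
\]
Choose $\beta'<\beta$ with $\beta'p>1$. For $i\ge1$, the inner sum is at most $CNe_N^2\,i^{-2\beta'}$, by \eqref{RV}.

For $i=0$, the inner sum is at most $\sum_{j>L-t}a_j^2$. For each $t$, the average over $L$ of $\1_{t\le L}\sum_{j>L-t}a_j^2$ is at most $CNe_N^2$, again by \eqref{RV}. By concavity, there is a deterministic $L$, depending on $y$, such that $\E|y^{(0)}|^p\le C(Ne_N^2)^{p/2}\,\E Q^{p/2}$. With this $L$, \eqref{Q} yields
\begin{equation}\label{out}
\sum_{i\ge0}\E|y^{(i)}|^p\le C\varepsilon_N .
\end{equation}

\noindent{\bf 3. Restarting at time $L$.} For $t>L$, we have $x_t=\sum_{k=L+1}^tG_{t,k}\,y'_k$. Hence
\[
\sum_{L<t\le m}x_t=\sum_{i\ge0}D_i,\qquad D_i=\sum_{k\in B_i}y'_k\sum_{k\le t\le m}G_{t,k}.
\]
Given $\xi_1,\dots,\xi_L$, the $D_i$ are martingale differences in decreasing order of $i$. By translation invariance, the conditional $p$th moment of $D_i$ is at most $\Phi_n|y^{(i)}|^p$. So (B) and \eqref{out} give $\E|\sum_iD_i|^p\le C\varepsilon_N\Phi_n$. The terms with $t\le L$ contribute at most a constant $C_N$. This proves the inequality for $\Phi_n$.

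\smallskip
At amplitude $c_0$, we can choose $N$ with $C\varepsilon_N<1/2$, because $e_N\asymp e_{4N}$. By continuity, the same $N$ works for nearby amplitudes. Then $\sup_n\Phi_n\le2C_N$. For $y=(1,0,\dots,0)$, the sum $\sum_{t\le m}x_t$ has the law of $\xi_0M_{m-1}$, and the lemma follows.
\end{proof}

\begin{lem}\label{Lone}
Suppose that $c=1$ and that a stationary solution exists. Then, for every $p\in(1,2)$,
\[
e_N^p\,\E T_N^{p/2}\to0\qquad\text{and}\qquad e_N^p\,\E|Z_N|^p\to0 .
\]
\end{lem}
\begin{proof}
Lemma \ref{Lpast} with $\theta_{N,s}=N^{-1/2}$ shows that $\sum_{s\le N}(y_s-a_0)^2=o_\P(N)$. By \eqref{diff}, orthogonality and \eqref{U},
\[
\E\Big[\sum_{t\le N}(X_t-\widetilde X_t)^2\,\Big|\,\F_0\Big]\le U(N)\sum_{s\le N}(y_s-a_0)^2=o_\P(e_N^{-2}).
\]
Together with point 1 of Lemma \ref{Lpast}, this gives $e_N^2\sum_{t\le N}\widetilde X_t^2\to0$ in probability. These variables have bounded expectations by \eqref{U}. Their moments of order $p/2<1$ therefore tend to $0$.

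The vector $(\widetilde X_t)_{t\le N}$ is the sum over $s$ of the martingale differences $a_0(G_{t,s}\1_{t\ge s})_{t\le N}$. The lower bound in (B) gives the first claim. Since $a_0Z_N=\sum_{t\le N}\widetilde X_t$, the upper bound in (B) gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (iii) implies (ii). By Lemma \ref{Lex}, (ii) implies (i). By Lemma \ref{Lnec}, (i) implies (iv).

If $c<1$, then (iii) holds because $\E M_n^2$ is bounded, so all four statements are true. If $c>1$, then (iv) implies (iii) by Lemma \ref{Lloc}, so all four are equivalent.

Let $c=1$. If (i) holds, Lemmas \ref{Lone} and \ref{Lfs} show that $(M_n)$ is bounded in $\mathbb L^p$, for some $p>\kappa$, at all amplitudes near $1$. This gives (iii) at $c=1$. It also gives (ii), and hence (iv), at some amplitude $c'>1$. Conversely, (iv) at some $c'>1$ implies (iii) at $c'$. Point 3 of Lemma \ref{Lsuper} then gives (iii) at $c=1$.

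The last assertions follow from (iii) and Lemma \ref{Lex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
At $c=1$ we have $\E Y_n^2=u(n)\le1$, so $c^*\ge1$. The bound $\E|Y_n|^\kappa\ge|c\,b_n|^\kappa\,\E|\xi_0|^\kappa$ gives $c^*<\infty$. By point 3 of Lemma \ref{Lsuper}, (iv) holds exactly when $c\le c^*$. The existence statements now follow from Theorem \ref{T1}. The statements on the variance follow from \eqref{mom}.

It remains to treat the moments at $c=c^*>1$. Suppose that $\E|X_0|^p<\infty$ for some $p\in(\kappa,2)$. By \eqref{mom} and (B), $\E(\sum_kG_{k,0}^2)^{p/2}<\infty$. Subadditivity of $z\mapsto z^{p/2}$ then gives $\E T_N^{p/2}\le CN$. Since $\beta p>1$, we have $Ne_N^p\to0$. Lemmas \ref{Lfs} and \ref{Lex} produce a stationary solution at some amplitude larger than $c^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $c=1$. Let $\eta_t=1/2$ if $|\xi_t|$ exceeds its median, and $\eta_t=-1/2$ otherwise. Then $\E\eta_0=0$ and $\delta=\E[\xi_0^2\eta_0]>0$. Define the probability density
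\[
f_N=\prod_{t=1}^N\big(1-\eta_t/\sqrt N\big),\qquad\text{for which}\qquad \E f_N^{-1}=\Big(1-\frac1{4N}\Big)^{-N}\le\frac43 .
\]
Under $f_N\,d\P$, the variables $\xi_1,\dots,\xi_N$ are i.i.d.\ and symmetric, with variance $1-\delta/\sqrt N$. By orthogonality, and since $\sum a_j^2=1$,
\[
\E[f_NT_N]\le N\sum_{k\ge1}\big(1-\delta/\sqrt N\big)^k\le N^{3/2}/\delta .
\]
The Cauchy--Schwarz inequality gives $\E T_N^{1/2}\le CN^{3/4}$. This is $o(1/e_N)$, because $d<1/4$.

By \eqref{U}, $e_N^2\,\E T_N$ is bounded. H\"older's inequality then gives $e_N^p\,\E T_N^{p/2}\to0$ for every $p\in(1,2)$. By Lemmas \ref{Lfs} and \ref{Lex}, a stationary solution exists for some $c>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Let $c=1$. Here $e_N\asymp N^{-\beta}$ and $\alpha\le\rho\le1/40$. We shall prove that
\begin{equation}\label{four}
\E Z_N^4\le CN^{4\beta}.
\end{equation}
Since $\E Z_N^2\asymp N^{2\beta}$, H\"older's inequality then shows that $e_N^p\,\E|Z_N|^p$ stays away from $0$ for $p\in(1,2)$. By Lemma \ref{Lone}, there is no stationary solution at $c=1$. So case (I) holds.

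\smallskip\noindent{\bf 1. A renewal estimate.} We have $\sum_{j>n}b_j^2\ge\underline b^2(n+1)^{-\alpha}/\alpha$. By \eqref{Uup}, $\overline b^2U(n)\le\rho\,(n+1)^\alpha$. In particular $\overline b^2\le\rho$. For $g\ge1$ and $\nu\in\{1/4,1/2\}$, it follows that
\begin{equation}\label{ren}
\overline b^2\sum_{\ell\ge0}\frac{u(\ell)}{(g+\ell)^{\nu}}=\int_0^\infty\frac{\nu\,\overline b^2\,U(\lfloor z\rfloor)}{(g+z)^{\nu+1}}\,dz\le\frac{\rho\,\nu}{\nu-\alpha}\,g^{\alpha-\nu}\le\frac{10}9\,\rho\,g^{\alpha-\nu}.
\end{equation}

\noindent{\bf 2. Diagrams.} Expand $\E Z_N^4$ as a sum over quadruples $(I_1,\dots,I_4)$ of nonempty subsets of $\{1,\dots,N\}$. By symmetry of the noise, a quadruple contributes only if each time belongs to $0$, $2$ or $4$ of the sets. Its contribution is then at most $\mu_4^k\prod_i|w(I_i)|$, where $k$ is the number of times common to all four.

Add the point $-N$ to each $I_i$, and give the new step the weight $\overline b\,(N+\min I_i)^{-\beta}$. This weight is at least $\overline b\,(2N)^{-\beta}$. Hence $\E Z_N^4\le CN^{4\beta}\,\Sigma_N$, where $\Sigma_N$ is the total weight of the extended quadruples. Every step of length $j$ has weight at most $\overline b\,j^{-\beta}$. It remains to bound $\Sigma_N$.

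Label each occupied time in $\{1,\dots,N\}$ by the indices of the sets that contain it. Cut the sequence of occupied times into blocks of two kinds:
\begin{itemize}
\item a \emph{full block} is a single time with label $\{1,2,3,4\}$;
\item a \emph{pair block} is a maximal run of successive occupied times with the same two-element label.
\end{itemize}
Summing over the interior of a pair block of duration $\ell\ge0$ gives the factor $u(\ell)$. Every other step is charged to the block in which it ends.

After a pair block, the \emph{state} is $(x,y)$, where $x,y\ge1$ are the times elapsed since the last points of the two absent sets. After a full block, the state is denoted by $\circ$. Put
\[
h(x,y)=(xy)^{-1/4},\qquad h(\circ)=1/2 .
\]

\noindent{\bf 3. Adding one block.} We claim that, from any state,
\begin{equation}\label{schur}
\sum_{\text{next block}}(\text{weight of the block})\times h(\text{new state})\le0.996\,h(\text{current state}).
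\end{equation}
Let $g\ge1$ be the gap before the next block, and let $B$ denote the beta function. Suppose first that the current label is $\{1,2\}$, with $x$ attached to $I_3$ and $y$ to $I_4$. There are three kinds of next block.

\emph{The label is $\{1,3\}$, or one of the three similar labels.} The weight is at most $\overline b^2g^{-\beta}(g+x)^{-\beta}u(\ell)$, and the new state is $(g+\ell,\,y+g+\ell)$. Use \eqref{ren}, the identity $\alpha-\beta=\beta-1$, and comparison with an integral. The sum is at most
\[
\frac{10}9\rho\,y^{-1/4}\sum_{g\ge1}g^{\beta-5/4}(g+x)^{-\beta}\le\frac{10}9\rho\,B\big(\beta-\tfrac14,\tfrac14\big)\,h(x,y).
\]
Since $B(\beta-\frac14,\frac14)\le B(\frac14,\frac14)<7.42$, the four labels together contribute at most $33\rho\,h(x,y)$.

\emph{The label is $\{3,4\}$.} The new state is $(g+\ell,g+\ell)$. By \eqref{ren} and the Cauchy--Schwarz inequality, the sum is at most
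\[
\frac{10}9\rho\sum_{g\ge1}g^{\alpha-1/2}(g+x)^{-\beta}(g+y)^{-\beta}\le\frac{10}9\rho\,B\big(\alpha+\tfrac12,\tfrac12\big)\,h(x,y)\le3.5\rho\,h(x,y).
\]

\emph{The block is full.} The sum is at most $\frac12\mu_4\,\overline b^2(xy)^{-\beta}\sum_gb_g^2\le\frac12\mu_4\rho\,h(x,y)$.

The total factor is at most $36.5/40+1/12<0.996$.

Now suppose that the current state is $\circ$. By \eqref{ren}, the six pair labels contribute at most $6\cdot\frac{10}9\rho\,\zeta(3/2)<0.436$. A full block contributes at most $\frac12\mu_4\rho^2\zeta(2)<0.004$. The total is less than $0.996\,h(\circ)$. This proves \eqref{schur}.

\smallskip\noindent{\bf 4. Conclusion.} The first block starts at one of $N$ times, and all its incoming steps have length at least $N$. If it is a pair block, both coordinates of the resulting state are at least $N$. So the sum over first blocks of the weight times $h$ is at most
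\[
C\,N\,N^{-2\beta}\,U(N)\,N^{-1/2}+C\,N\,N^{-4\beta}\le CN^{-1/2}.
\]
Iterating \eqref{schur} and summing a geometric series, we find that the sum over all extended quadruples of the weight times $h(\text{final state})$ is at most $CN^{-1/2}$. The coordinates of a final state are at most $2N$, so $h(\text{final state})\ge\frac12(2N)^{-1/2}$. Hence $\Sigma_N\le C$, which proves \eqref{four}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(a) Let $r=\sqrt{\kappa-1}$. The Ornstein--Uhlenbeck operator that multiplies the $k$th Gaussian chaos by $r^k$ is a contraction from $\mathbb L^\kappa$ to $\mathbb L^2$ (E.~Nelson, 1973). It maps $Y_n$ at amplitude $c$ to $Y_n$ at amplitude $rc$. If a solution exists at amplitude $c$, Lemma \ref{Lnec} therefore gives $u(n)\le1$ for all $n$ at amplitude $rc$. But $u$ is unbounded at any amplitude larger than $1$, by its renewal equation. Hence $c^2\le1/(\kappa-1)=(1-d)/d$.

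(b) The function $\varphi(p)=\E|\xi_0|^p\sum_j|b_j|^p$ equals $1$ at $p=2$. By hypothesis, its left derivative there is positive, possibly infinite. So $c^p\varphi(p)\le1$ for some $p\in(\kappa,2)$ and some $c>1$. For such $p$, we have $|x+y|^p+|x-y|^p\le2|x|^p+2|y|^p$. By conditional symmetry,
\[
\E|Y_n|^p\le\E|\xi_0|^p\sum_{j=1}^n|a_j|^p\,\E|Y_{n-j}|^p .
\]
Induction gives $\E|Y_n|^p\le1$ for all $n$. Hence $c^*\ge c>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pex}]
We have $\psi_j=\Gamma(j+d)/(\Gamma(d)\Gamma(j+1))$. Gautschi's inequality $j^{1-d}\le\Gamma(j+1)/\Gamma(j+d)\le(j+1)^{1-d}$ gives $1/2\le\Gamma(d)\,j^{1-d}\psi_j\le1$. Thus $\rho\le4(1-2d)$, and $c\to\infty$ as $d\uparrow1/2$. By Theorem \ref{T3}(b), there is no stationary solution when $d$ is close to $1/2$.

On the other hand, $(\psi_j)$ is the renewal sequence of the law with generating function $1-(1-z)^d$. Let $\mathcal T$ be the corresponding renewal set, independent of the noise. Expanding the product gives
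\[
M_n=\E\Big[\prod_{t\in\mathcal T\cap[1,n]}\big(1+\xi_t/\sqrt3\big)\,\Big|\,(\xi_t)\Big]\ge0 .
\]
The nonnegative martingale $(M_n)$ converges a.s. So the sums \eqref{volt} converge a.s., and $Y_n=M_n-M_{n-1}\to0$ a.s.
\end{proof}

\end{document}
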